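# A short proof of Bethuel's concentration theorem for planar Allen–Cahn systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bethuel proved that bounded-energy solutions of a planar Allen–Cahn system with finitely many nondegenerate wells converge, along a subsequence, locally uniformly to the wells outside a closed rectifiable set of finite length. We give a short, self-contained proof. The new point is that every ring of width $L\varepsilon$ around a transition point carries potential energy at least $a\varepsilon$, where $a$ and $L$ depend only on the potential. This follows by testing two standard inequalities on the first ring where it would fail. It replaces the level-set estimates, the superlinear energy decay and the iteration of the earlier proofs.

## 1. Introduction

### The theorem

Let $V:\mathbb R^k\to[0,\infty)$ be smooth ($C^2$ is enough) and satisfy the following hypotheses.

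- **(H1)** The set of wells $\Sigma=V^{-1}(0)$ is finite and nonempty.
- **(H2)** The Hessian $D^2V(\sigma)$ is positive definite for each $\sigma\in\Sigma$.
- **(H3)** There are $\alpha,R>0$ such that $y\cdot\nabla V(y)\ge\alpha|y|^2$ for $|y|>R$.

On an open set $\Omega\subset\mathbb R^2$ we consider the system

$$\Delta u=\varepsilon^{-2}\nabla V(u),\tag{1}$$

with energy density and energy

$$e_\varepsilon(u)=\frac\varepsilon2|\nabla u|^2+\frac1\varepsilon V(u),\qquad E_\varepsilon(u,G)=\int_Ge_\varepsilon(u).$$

A *solution* is a finite-energy map $u\in H^1_{\rm loc}(\Omega;\mathbb R^k)$, with $\nabla V(u)\in L^1_{\rm loc}$, that satisfies (1) in distributions. No minimality or stability is assumed. We write $B_r(x)$ for an open disc and $B_r=B_r(0)$. A set is *rectifiable* if countably many $C^1$ curves cover it up to an $\mathcal H^1$-null set.

**Theorem** (Bethuel [2, Theorem 1]). *There is $\eta>0$, depending only on $V$, with the following property. Let $\varepsilon_n\to0$, and let $u_n$ solve (1) in $\Omega$ with $\varepsilon=\varepsilon_n$ and $E_{\varepsilon_n}(u_n,\Omega)\le M_0$. Pass to a subsequence so that the measures $\nu_n=e_{\varepsilon_n}(u_n)\,dx$ converge weakly to a measure $\nu$ on $\Omega$. Let $S=\operatorname{supp}\nu$, a closed subset of $\Omega$. Then:*

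1. *$S$ is rectifiable and $\mathcal H^1(S)\le 4M_0/\eta$.*
2. *Along a further subsequence, for each connected component $U$ of $\Omega\setminus S$ there is $\sigma_U\in\Sigma$ such that $u_n\to\sigma_U$ uniformly on compact subsets of $U$.*
3. *$\nu(\overline{B_r(x)})\ge\eta r$ whenever $x\in S$ and $\overline{B_r(x)}\subset\Omega$.*

Assertions 1 and 2 are the main theorem of [2]. Assertion 3 identifies $S$ with the concentration set used there, which is defined by a small positive threshold on the lower one-dimensional density of $\nu$.

### Previous results

For minimizers, the limiting interface was identified by Γ-convergence: by Modica and Mortola [13] in the scalar case, and by Baldo [1] and Fonseca and Tartar [10] for systems. Hutchinson and Tonegawa [12] treated general scalar solutions. They use a monotonicity formula that is not available for systems.

The difficulty for systems is to prove *clearing-out* without that formula: if $u(x)$ is far from the wells, then $B_r(x)$ carries energy at least $cr$. Sourdis [15] showed that the energy of a nonconstant bounded entire solution in the plane grows faster than every power of $\log r$. The linear bound is due to Bethuel [2, 3], whose proof has three stages.

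- He estimates the energy on the sets $\{|u-\sigma|<\kappa\}$ and selects good level curves and circles by the coarea formula.
- He combines these estimates with the Pohozaev identity and a bound for the total energy by the potential energy. This gives
$$E_\varepsilon(u,B_{9/16})\le C\big(E_\varepsilon(u,B_1)^{3/2}+\varepsilon E_\varepsilon(u,B_1)\big).$$
- He iterates this inequality over dyadic scales down to a stopping scale.

The later treatments of general solutions known to me follow Bethuel's approach to clearing-out. They are by Canevari, Dipasquale and Stroffolini [5] for ferronematics, and by Dai, Fu, Wang and Wang for the boundary problem [6] and the parabolic problem [7]. The paper [7] treats rectifiability differently, using the De Philippis–Rindler structure theorem and Allard's theorem. Sandier and Sternberg [14, Proposition 4.1] give a simpler proof of clearing-out, but only for local minimizers.

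### What is new

The new ingredient is the ring lemma, Lemma 3, whose proof takes half a page and replaces all three stages above. It bounds the potential energy from below directly, so we never need to control the gradient energy inside the transition region. This also shortens the proof of rectifiability.

No result of the papers above is used. Besides elementary analysis, we need only two textbook facts.

- Interior regularity for the Poisson equation, with the gradient estimate [11, Theorem 3.9]
$$\sup_{B_r}|\nabla u|\le C\Big(r^{-1}\sup_{B_{2r}}|u|+r\sup_{B_{2r}}|\Delta u|\Big).\tag{2}$$
- The image of a Lipschitz curve is covered, up to an $\mathcal H^1$-null set, by countably many $C^1$ curves [9, 3.2.29].

We do not address the stationarity of the limit, which was proved later in [3].

## 2. Two standard lemmas

Integrating (H3) along rays gives

$$V(y)\ge\alpha R\,(|y|-R)_+ .\tag{3}$$

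In particular, $V(y)\to0$ forces $\operatorname{dist}(y,\Sigma)\to0$. Near a well $\sigma$, (H2) gives $|\nabla V(y)|\ge c|y-\sigma|$ and $V(y)\le C|y-\sigma|^2$. We can therefore fix $\delta,\lambda>0$ such that

$$V(y)\le\delta\quad\Longrightarrow\quad D^2V(y)\ge\lambda I\ \text{ and }\ |\nabla V(y)|^2\ge\lambda V(y).\tag{4}$$

**Lemma 1.** *Every solution is of class $C^2$. If $\overline{B_d(x)}\subset\Omega$ and $\varepsilon E_\varepsilon(u,\Omega)\le\pi\alpha Rd^2$, then $|u(x)|\le R+2$.*

*Proof.* Choose a smooth convex function $h$ with $h(t)=0$ for $t\le R$ and $h(t)=t-R-1$ for $t\ge R+2$. The function $\Phi(y)=h(|y|)$ is smooth and convex, and $|\nabla\Phi|\le1$. By (H3) we have $\nabla\Phi\cdot\nabla V\ge0$, and by (3) we have $\Phi\le V/(\alpha R)$. Hence, in distributions,

$$\Delta\big(\Phi(u)\big)\ge\nabla\Phi(u)\cdot\Delta u\ge0 .$$

The first inequality is Kato's. It holds for mollifications of $u$ by convexity, and passes to the limit because $\nabla\Phi$ is bounded and $\Delta u\in L^1_{\rm loc}$. The mean value inequality now gives

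$$\Phi(u(x))\le\frac1{\pi d^2}\int_{B_d(x)}\Phi(u)\le\frac{\varepsilon E_\varepsilon(u,\Omega)}{\pi\alpha Rd^2}$$

for almost every $x$ with $\overline{B_d(x)}\subset\Omega$. So $u$ is locally bounded, hence $C^2$ by elliptic regularity, and the estimate holds for every such $x$. Finally, $\Phi(y)\le1$ implies $|y|\le R+2$. ∎

**Lemma 2.** *Let $u$ be a solution and put $W=V(u)$. Then*

$$\lambda\,e_\varepsilon(u)\le\varepsilon\,\Delta W\qquad\text{on }\{W\le\delta\},\tag{A}$$

*and the Pohozaev inequality holds:*

$$\frac2\varepsilon\int\varphi\,W\le\int|x|\,|\nabla\varphi|\,e_\varepsilon(u)\qquad\text{for all }\varphi\in C_c^\infty(\Omega).\tag{B}$$

*Proof.* By the chain rule and (1),

$$\varepsilon\Delta W=\varepsilon\sum_{i=1}^2D^2V(u)[\partial_iu,\partial_iu]+\frac1\varepsilon|\nabla V(u)|^2 .$$

Thus (A) follows from (4).

For (B), consider the stress–energy tensor $T_{ij}=e_\varepsilon(u)\delta_{ij}-\varepsilon\,\partial_iu\cdot\partial_ju$. It is symmetric and satisfies

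$$\sum_j\partial_jT_{ij}=\partial_iu\cdot\big(\varepsilon^{-1}\nabla V(u)-\varepsilon\Delta u\big)=0,\qquad\operatorname{tr}T=\frac{2W}\varepsilon .$$

The matrix $(\varepsilon\,\partial_iu\cdot\partial_ju)$ has eigenvalues in $[0,2e_\varepsilon(u)]$, so $T$ has operator norm at most $e_\varepsilon(u)$. Integrating the identity $\operatorname{div}(\varphi\,Tx)=\varphi\operatorname{tr}T+\nabla\varphi\cdot Tx$ gives (B). ∎

## 3. The ring lemma

**Lemma 3.** *There are $a,L>0$, depending only on $V$, with the following property. Let $N\ge1$ be an integer, and let $u$ solve (1) in $B_{NL\varepsilon}(x_0)$ with $|u|\le R+2$ and $V(u(x_0))\ge\delta$. Then each of the rings*

$$A_j=\{x:\ jL\varepsilon\le|x-x_0|<(j+1)L\varepsilon\},\qquad j=0,\dots,N-1,$$

*satisfies*

$$\frac1\varepsilon\int_{A_j}V(u)\ge a\varepsilon .$$

*Proof.* Replacing $u$ by $u(x_0+\varepsilon\,\cdot)$, we may assume that $x_0=0$ and $\varepsilon=1$. Put $W=V(u)$ and $m_j=\int_{A_j}W$. We must show that $m_j\ge a$.

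Fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac34,\infty)$. Set

$$C_0=2\|\chi'''\|_\infty+3\|\chi''\|_\infty+\|\chi'\|_\infty,\qquad L=\max\big\{8,\sqrt{C_0/\lambda}\big\}.$$

We choose $a$ by the usual unit-scale argument, as in [4]. If $B_2(z)\subset B_{NL}$, then (1), (2) and the bound on $|u|$ give $|\nabla W|\le\Lambda$ on $B_1(z)$, where $\Lambda\ge\delta$ depends only on $V$. If also $W(z)\ge\delta$, then $W\ge\delta/2$ on $B_{\delta/(2\Lambda)}(z)$. Thus, for such $z$,

$$W(z)\ge\delta\quad\Longrightarrow\quad\int_{B_1(z)}W\ge a:=\frac{\pi\delta^3}{8\Lambda^2}.\tag{5}$$

In particular $m_0\ge a$. Suppose that the lemma fails, and let $j\ge1$ be the **first** index with $m_j<a$. Consider the middle half of that ring,

$$A'=\{z:\ (j+\tfrac14)L\le|z|\le(j+\tfrac34)L\}.$$

Since $L\ge8$, we have $B_2(z)\subset A_j$ for every $z\in A'$. By (5), $W<\delta$ on $A'$, so (A) holds there.

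With $t=|x|/L$, define

$$\varphi(x)=\chi(t-j),\qquad\psi(x)=|x|\,|\nabla\varphi(x)|=-t\,\chi'(t-j).$$

Both functions are smooth, nonnegative and compactly supported in $B_{NL}$. We have $\varphi=1$ on $A_0\cup\dots\cup A_{j-1}$. The function $\psi$ is supported in $A'$, where $1\le t\le2j$. Therefore

$$|\Delta\psi|=\frac1{L^2}\Big|\,t\chi'''(t-j)+3\chi''(t-j)+\frac1t\chi'(t-j)\Big|\le\frac{C_0\,j}{L^2}\le\lambda j .$$

Now use, in order, the minimality of $j$, inequality (B), inequality (A), integration by parts, and the bound on $\Delta\psi$:

$$2ja\ \le\ 2\int\varphi W\ \le\ \int\psi\,e_1(u)\ \le\ \frac1\lambda\int\psi\,\Delta W\ =\ \frac1\lambda\int W\Delta\psi\ \le\ j\,m_j .$$

This contradicts $m_j<a$. ∎

The factor $j$ lost through the weight $|x|$ in (B) is repaid by the $j$ inner rings. This is why one width $L$ works at every distance from $x_0$.

Set $\eta=a/L$. Summing over $N=\lfloor r/(L\varepsilon)\rfloor$ rings, we find that every solution in $B_r(x_0)$ with $|u|\le R+2$ satisfies

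$$V(u(x_0))\ge\delta\quad\Longrightarrow\quad\frac1\varepsilon\int_{B_r(x_0)}V(u)\ge\eta\,(r-L\varepsilon).\tag{6}$$

## 4. Proof of the theorem

Write $W_n=V(u_n)$. We have $\int_\Omega W_n\le\varepsilon_nM_0$ and $\nu(\Omega)\le M_0$. By Lemma 1, on each compact subset of $\Omega$ we have $|u_n|\le R+2$ for all large $n$.

### Step 1. A dichotomy

Call $x\in\Omega$ *good* if there is a disc $B_{2r}(x)\subset\Omega$ on which $W_n<\delta$ for all large $n$.

Suppose that $x$ is good. For $0\le\psi\in C_c^\infty(B_{2r}(x))$ and large $n$, inequality (A) gives

$$\lambda\int\psi\,d\nu_n\le\varepsilon_n\int W_n\Delta\psi\le\varepsilon_n^2M_0\|\Delta\psi\|_\infty\longrightarrow0 .\tag{7}$$

Hence $x\notin S$. Also by (A), $W_n$ is subharmonic in $B_{2r}(x)$, so

$$\sup_{B_r(x)}W_n\le\frac{\varepsilon_nM_0}{\pi r^2}\longrightarrow0 .\tag{8}$$

Suppose that $x$ is not good. Then, along a subsequence depending on $x$, there are points $x_n\to x$ with $W_n(x_n)\ge\delta$. Let $\overline{B_r(x)}\subset\Omega$. Applying (6) to the discs $B_{r-|x_n-x|}(x_n)\subset B_r(x)$, we get

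$$\nu\big(\overline{B_r(x)}\big)\ \ge\ \limsup_{n\to\infty}\frac1{\varepsilon_n}\int_{B_r(x)}W_n\ \ge\ \eta r .\tag{9}$$

Hence $x\in S$.

So (8) holds near every point of $\Omega\setminus S$, and (9) holds at every point of $S$. This proves assertion 3.

### Step 2. Convergence to the wells

By (8), $\operatorname{dist}(u_n,\Sigma)\to0$ locally uniformly in $\Omega\setminus S$. Choose a point $p_U$ in each of the countably many components $U$ of this open set. Along a diagonal subsequence, $u_n(p_U)$ converges to a well $\sigma_U$ for every $U$.

Each compact subset of $U$ lies in a compact connected set $K\subset U$ containing $p_U$. The set $u_n(K)$ is connected and, for large $n$, lies in an arbitrarily small neighbourhood of the finite set $\Sigma$. Hence $u_n\to\sigma_U$ uniformly on $K$ along the subsequence. This proves assertion 2.

### Step 3. The length bound

Let $K\subset\Omega$ be compact and let $0<\rho<\operatorname{dist}(K,\mathbb R^2\setminus\Omega)$. Points of $S\cap K$ at mutual distances greater than $2\rho$ are the centres of disjoint closed discs of radius $\rho$. By (9), there are at most $M_0/(\eta\rho)$ such points. Taking a maximal family, we see that

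$$S\cap K\text{ is covered by at most }\frac{M_0}{\eta\rho}\text{ closed discs of radius }2\rho\text{ centred in }S\cap K.\tag{10}$$

Their diameters sum to at most $4M_0/\eta$. Letting $\rho\to0$ and then exhausting $\Omega$ by compact sets gives $\mathcal H^1(S)\le4M_0/\eta$.

### Step 4. Rectifiability

Following an idea of Bethuel [2], we deduce rectifiability from connectedness. Let $B$ be an open disc with $\overline B\subset\Omega$. We claim that the compact set

$$\Gamma=(S\cap\overline B)\cup\partial B$$

is connected.

Otherwise $\Gamma$ is the union of two disjoint nonempty compact sets $K$ and $K'$, with $\partial B\subset K'$. The open set $B\setminus K'$ then meets $S$ exactly in $K$. Choose $0\le\varphi\in C_c^\infty(B\setminus K')$ equal to $1$ near $K$. Since $\nabla\varphi=0$ on $S$, inequality (B) gives

$$\frac2{\varepsilon_n}\int\varphi\,W_n\le\int|x|\,|\nabla\varphi|\,d\nu_n\longrightarrow\int|x|\,|\nabla\varphi|\,d\nu=0 .$$

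This contradicts the second inequality in (9) for a small disc centred at a point of $K$. The claim follows.

By a classical theorem of Ważewski, a compact connected set of finite length is the image of a Lipschitz curve; see [8, Chapter 3] for background. Here (10) makes the usual spanning-tree proof very short, so we include it.

For small $\rho$, cover $\Gamma$ by at most $C/\rho$ closed discs of radius $2\rho$ centred in $\Gamma$, with $C$ independent of $\rho$. Join two centres by a segment whenever their discs meet. The resulting graph is connected because $\Gamma$ is, and its edges have length at most $4\rho$. Traversing each edge of a spanning tree twice gives a path through all the centres, of length at most $8C$. Its image is within Hausdorff distance $2\rho$ of $\Gamma$. Parametrize these paths on $[0,1]$ with constant speed and let $\rho\to0$. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a Lipschitz curve with image $\Gamma$.

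Countably many such discs $B$ cover $\Omega$. So $S$ is covered by countably many Lipschitz curves and is rectifiable. Together with Step 3, this proves assertion 1 and completes the proof. ∎

## 5. The clearing-out theorems as consequences

The two clearing-out theorems of [2] (Theorems 2 and 4 there) were not needed above, but both follow quickly.

First, if $B_r(x)\subset\Omega$ and $\nu(B_r(x))<\eta r/2$, then $\nu(\overline{B_{r/2}(x)})=0$. Indeed, by assertion 3, a point of $S$ in $\overline{B_{r/2}(x)}$ would give $\nu(B_r(x))\ge\eta s$ for every $s<r/2$.

Second, we have the statement for fixed $\varepsilon$. We obtain the factor $\varepsilon^2$, as in [7], in place of the factor $\varepsilon$ in [2].

**Corollary.** *For each $\mu>0$ there is $\eta_0=\eta_0(V,\mu)>0$ with the following property. If $0<\varepsilon\le1$ and $u$ solves (1) in $B_1$ with $E_\varepsilon(u,B_1)\le\eta_0$, then for some $\sigma\in\Sigma$,*

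$$|u-\sigma|\le\mu\ \text{ on }B_{3/4},\qquad E_\varepsilon(u,B_{5/8})\le C(V)\,\varepsilon^2E_\varepsilon(u,B_1).$$

*Proof.* We may assume that the closed $\mu$-balls around the wells are disjoint. Decrease $\delta$ in (4) so that these balls cover $\{V\le\delta\}$; the constant $\eta$ then also depends on $\mu$. For small $\eta_0$, Lemma 1 gives $|u|\le R+2$ on $B_{7/8}$.

Suppose that $V(u(x_0))\ge\delta$ for some $x_0\in B_{3/4}$. If $L\varepsilon\le1/16$, then (6) with $r=1/8$ gives $E_\varepsilon(u,B_1)\ge\eta/16$. If $L\varepsilon>1/16$, then (1) and (2) bound the Lipschitz constant of $V(u)$ on $B_{1/16}(x_0)$ in terms of $V$ alone. In that case $E_\varepsilon(u,B_1)\ge\int_{B_1}V(u)\ge c(V,\mu)>0$.

Both cases are impossible for small $\eta_0$, so $V(u)<\delta$ on $B_{3/4}$. The first conclusion follows because this disc is connected. The second follows as in (7), with $0\le\psi\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{5/8}$. ∎
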